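# Exact Greedy Decision Trees in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard greedy algorithm for decision trees takes Θ(dn²) time in the worst case on n examples with d numerical features. We compute exactly the same tree, ties included, in deterministic time d·n^{1+o(1)}, whatever its height. The result covers two-class Gini and information gain, least-squares regression, and the second-order score of gradient boosting, with O(log n)-bit labels and weights.

The main tool maintains an exactly optimal split under insertions and deletions in amortized time d·n^{o(1)}. As a consequence, we maintain a fully dynamic tree whose splits all have gain within ε of the optimum, in worst-case update time d·ε^{−1−ξ}·polylog n for every fixed ξ > 0. The previous dependence was ε^{−3} in the worst case and ε^{−2} amortized. We also show that Ω(1/ε) vertices of such a tree may have to change per update.

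## 1. Introduction

### 1.1 Setting

An example is a triple (x, w, z). The feature vector x lies in ℝ^d, and feature values are only compared, at unit cost. The weight w and the response z are integers with 1 ≤ w ≤ W and |z| ≤ W. Sets of examples are multisets of size at most n. We work on a word RAM, take logarithms in base 2, and put b = ⌈log(nW)⌉ + 2.

For a set X with total weight t and total response y, write φ(X) = φ(t,y). We consider two criteria.

- **(Q)** φ(t,y) = y²/(t+κ), for an integer 0 ≤ κ ≤ W.
- **(E)** φ(t,y) = χ(y) + χ(t−y) − χ(t), where χ(a) = a log a and χ(0) = 0. Here every example has 0 ≤ z ≤ w.

A *split* "x_j ≤ θ", with θ a value of feature j in X, divides X into nonempty sets X₀ and X₁. Its *score* is φ(X₀) + φ(X₁) − φ(X).

With unit weights and κ = 0, the (Q)-score divided by |X| is the variance gain. For labels in {0,1}, that is half the Gini gain [BFOS84]. With Hessians as weights and gradients as responses, (Q) is the criterion of XGBoost [CG16]. With unit weights, the (E)-score divided by |X| is the two-class information gain [Qui86].

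The *greedy rule* finds the split of maximum score, breaking ties by smallest j and then smallest θ. It makes a leaf if no split exists or if a stopping test says so. Otherwise it uses the split. Applying the rule recursively gives the *greedy tree*.

We allow any stopping test and leaf label computable in time b^{O(1)} from the sums of 1, w, z and z² over X and over the two sides. This includes purity, a minimum vertex size, and a rational threshold of O(b) bits on the gain.

For dynamic trees we use the two guarantees of Bressan, Damay and Sozio [BDS23] and Bressan and Sozio [BS24]. Let S be the current set, S_v the part of S that reaches vertex v, and Δ the size of the symmetric difference.

- A tree is **ε-approximate** for a rule if the decision at every vertex v is the rule's decision on some set X_v with Δ(S_v, X_v) ≤ ε·max(|S_v|, |X_v|).
- A tree is **ε-feasible** for a gain if the following hold at every vertex v. If the best gain on S_v is 0, then v is a leaf. If it is at least ε, then v is internal. An internal vertex has gain within ε of the best. A leaf predicts a majority label, or the mean label, of S_v.

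We assume that ε is a rational number of O(b) bits.

### 1.2 Previous results

**Static construction.** With presorting, a greedy tree of height h is built in time O(dn(h + log n)). This is Θ(dn²) in the worst case, since alternating labels on a line already give height n−1. See [Lou14] for the standard analysis, and [Hoc24] for the case d = 1, known as binary segmentation. I know of no published subquadratic worst-case bound for the exact tree on numerical features.

**Convex hulls.** Scores are convex, so some optimal split is a vertex of the convex hull of the prefix sums. This observation is used for decision trees in [FMMT96] and for change points in [REFR23]. Such hulls can be maintained dynamically [OvL81, Tat21]. However, the hull can have Θ(n^{2/3}) vertices for two classes and Θ(n) for regression, so scanning it does not give almost-linear time. Tatti [Tat26] maintains approximately optimal splits for sparse binary features.

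**Dynamic trees.** For two-class Gini gain, [BDS23] maintain an ε-feasible tree in amortized time O(d log³n/ε²). For features with a fixed finite domain they obtain O(d log²n/ε). They also prove a lower bound of Ω(d).

The first worst-case bound, O(d log⁴n/ε³), is due to [BS24]. Their general bound for ε-approximate trees grows at least quadratically with the height. It therefore gives nothing for fully grown trees, whose height can be linear.

### 1.3 New results

Write

K(h) = b^{O(1)} · 2^{O(√(log(h+2)·log b))}.

For every fixed ξ ∈ (0,1], we have K(h) ≤ (h+2)^ξ · b^{O(1/ξ)}. If W = n^{O(1)}, then K(n) = n^{o(1)}. All algorithms below are deterministic.

**Theorem 1 (exact dynamic split).** For (Q) and (E), the split chosen by the greedy rule can be maintained exactly under insertions and deletions of examples, starting from the empty set, in amortized time d·K(n).

**Theorem 2 (exact greedy tree).** For (Q) and (E), the greedy tree on n examples can be computed exactly in time dn·K(h), where h is its height. For W = n^{O(1)} this is d·n^{1+o(1)}.

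The input has size Θ(dn), so Theorem 2 is optimal up to the factor n^{o(1)}.

**Theorem 3 (dynamic trees).** Starting from the empty set, an explicit decision tree can be maintained under insertions and deletions with the following worst-case update times.

- **(a)** An ε-approximate tree for a greedy rule with criterion (Q) or (E) takes time (d/ε)·K(h). Here h ≤ n is any given bound on the height of the rule's greedy trees. In particular, for W = n^{O(1)}, fully grown trees take time d·n^{o(1)}/ε.
- **(b)** An ε-feasible tree takes time (d/ε)·K(1/ε) ≤ d·ε^{−1−ξ}·b^{O(1/ξ)}. This holds for two-class Gini gain, two-class information gain, and variance gain with labels that are multiples of 1/W in [−1,1].
- **(c)** An ε-feasible tree for Gini gain with any number of classes takes time O(d log⁴n/ε²).

**Proposition 4.** For all sufficiently small ε there are arbitrarily long update sequences, with d = 4 and O(1/ε) examples present at any time, on which every ε-feasible tree for two-class Gini gain gains or loses Ω(1/ε) vertices per update on average.

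Thus the exponent of 1/ε in Theorem 3(b) cannot be brought below 1 by an algorithm that lists the changes to its tree.

The main new idea is the data structure of Section 2. Sections 3 to 6 prove the four statements in order.

## 2. The highest point above a curve

For a function δ and an interval I, let osc_I δ = sup_I δ − inf_I δ.

Let 𝓕 be a family of real functions, each defined on a compact interval, and closed under translating graphs. Call 𝓕 **tame** if there is a constant s with the following property. For any ψ, ψ′ ∈ 𝓕, one can remove at most s points from their common domain so that ψ − ψ′ is weakly monotone on each remaining interval.

We maintain an initially empty sequence of at most L vectors in ℤ², each with nonnegative first coordinate. Its *points* are its nonempty prefix sums. For a point q = (t,y), put

val_ψ(q) = y − ψ(t).

Fix a precision p ≥ 2. There are two operations.

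- An **update** inserts or deletes a vector at a given position. This translates all later points.
- A **query** gives a range of positions and a function ψ ∈ 𝓕 defined at all the points. It must return a point of the range whose value is within 2^{−p} of the maximum over the range.

We assume that 2^p bounds L, the coordinates of the points, and the values of the query functions, in absolute value. We also assume two numerical primitives for the query functions and their integer translates: ψ(t) and osc_I(ψ − ψ′) can be computed to within 2^{−k} in time (p+k)^{O(1)}. Here t and the endpoints of I are integers.

**Theorem 5.** For a fixed tame family, both operations can be supported in amortized time p^{O(1)}·2^{O(√(log L·log p))}.

The idea is as follows. Each node of a search tree remembers the queries on which it had to examine all its children. A remembered query determines each child's answer to a new query, up to the oscillation of the difference of the two functions. Children that cannot be ruled out this way are nearly tied. By tameness, two queries that nearly tie the same large set of children must nearly agree, up to an additive constant, on one of those children. So a node can be surprised only a few times.

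### 2.1 The structure

We may assume L ≥ 2. Store the vectors at the leaves of a standard (B,2B)-tree, with B ≥ 2 chosen below. Its height is at most H = O(1 + log L/log B).

Each node stores the number and the sum of its vectors. Each node also uses its own coordinates, in which its points are the prefix sums of its own vectors. A function passed to a child is translated accordingly. Updates outside a node therefore do not move its points.

Each internal node has a **memory**. This is a list of query functions, each stored with the points that all the children returned for it. We call these points *witnesses*.

An update changes the vectors or the list of children of O(1) nodes on each level. These nodes erase their memories. An **epoch** of a node is a maximal period of its life without erasure. A sequence of Q operations creates O(Q) epochs on each level.

Put τ_ℓ = 4^{ℓ−H}·2^{−p−1}. A *call* at a node of height ℓ will return one of its points with value within τ_ℓ of the node's maximum. A leaf returns its only point.

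A query divides its range into subtrees, O(B) on each level, and calls their roots. It then selects the best answer, using values underestimated by at most τ_H. The total error is at most 2τ_H = 2^{−p}.

### 2.2 A call

Consider a call with function ψ at a node of height ℓ+1, and put τ = τ_ℓ. For child i, let f_i(ψ) be the maximum value of its points. Let I_i be the smallest interval containing their first coordinates. The intervals I_i are ordered from left to right and have disjoint interiors. Throughout the call, values of points are computed from below with error at most τ.

If the memory is empty, perform the full step described below. Otherwise, do the following for each child i.

1. For each remembered ψ′, estimate osc_{I_i}(ψ − ψ′) from above with error at most τ.
2. Let e_i be the smallest estimate, and let q_i be the witness of child i for the corresponding ψ′.
3. Let a_i be the computed value of val_ψ(q_i).

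For every point q of child i,

val_ψ(q) − val_ψ(q_i) ≤ val_{ψ′}(q) − val_{ψ′}(q_i) + osc_{I_i}(ψ − ψ′) ≤ τ + e_i.

Hence

**(1)** a_i ≤ f_i(ψ) ≤ a_i + e_i + 2τ.

Put A = max_i a_i. Call child i **live** if e_i > 2τ and a_i + e_i > A. The **scale** of a live child is the number ν ∈ {2τ, 4τ, 8τ, …} with ν < e_i ≤ 2ν. Since e_i ≤ 2^{O(p)} and τ ≥ 2^{−O(p)}, there are at most Λ = O(p) possible scales.

Let r = 35(s+1). The call takes one of two steps.

- **Short step.** If at most rΛ children are live, call only those children. Among their answers and the points q_i, return the point of largest computed value.
- **Full step.** Otherwise, call all children and add ψ and their answers to the memory. Return the answer of largest computed value.

*Correctness.* The returned point has value at least f_i(ψ) − 2τ for every child i that was called. In a short step it also has value at least A. By (1), every child that is not live has f_i(ψ) ≤ A + 4τ. So the error is at most 4τ = τ_{ℓ+1}, as required.

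### 2.3 Full steps are rare

**Lemma 6.** During one epoch, a node takes at most M = 1 + Λ(2B)^r full steps.

*Proof.* Every full step except the first has more than rΛ live children. Some r of them have the same scale ν. Choose such a set Z of r children, and call (ν, Z) the *signature* of the step. There are at most Λ(2B)^r signatures, so it suffices to show that none repeats.

A live child of scale ν satisfies A − e_i < f_i(ψ) ≤ A + 2e_i, by (1) and the definition of live. Therefore

**(2)** |f_i(ψ) − A| ≤ 4ν.

Suppose that a full step with function ψ and a later full step with function ψ̂ have the same signature (ν, Z). Hats denote quantities of the later step. Put δ = ψ − ψ̂, and define

J = [Â − A − 8ν, Â − A + 8ν], and J_i = [inf_{I_i} δ, sup_{I_i} δ] for i ∈ Z.

These intervals have two properties.

- *Each J_i meets J.* Since val_ψ̂(t,y) = val_ψ(t,y) + δ(t), the number f_i(ψ̂) − f_i(ψ) lies in J_i. By (2), applied to both steps, it also lies in J.
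- *Each J_i has length greater than ν/2.* The function ψ was in the memory at the later step. Hence osc_{I_i} δ ≥ ê_i − τ > ν − τ ≥ ν/2.

Remove at most s points so that δ is monotone on each of the at most s+1 remaining intervals. Fix one of these intervals, and consider those i ∈ Z for which I_i lies inside it. By monotonicity, their intervals J_i have disjoint interiors. Since J has length 16ν, at most 31 of them lie inside J. At most two more meet J and extend beyond it. So there are at most 33 such indices.

For i ∈ Z, the interval I_i is not a single point, because osc_{I_i} δ > 0. Thus each removed point lies in at most two of these intervals. Altogether,

|Z| ≤ 33(s+1) + 2s < r,

a contradiction. ∎

### 2.4 Running time

Let c_ℓ be the number of calls at height ℓ during Q operations. These calls have three sources.

- Queries make O(BQ) of them directly.
- Short steps at height ℓ+1 make at most rΛ·c_{ℓ+1}.
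- Full steps at height ℓ+1 make at most 2B·M·O(Q), by Lemma 6.

Thus c_ℓ ≤ rΛ·c_{ℓ+1} + O(BMQ), and the total number of calls is O(BMQ·(rΛ)^{H+1}).

A memory has at most M entries, so a call costs BM·p^{O(1)}, excluding recursion. The amortized time per operation is therefore B^{O(1)}·p^{O(H)}.

Choose B = 2^{⌈√(log L·log p)⌉}. Then H = O(1 + √(log L/log p)), which proves Theorem 5. ∎

## 3. Exactly optimal splits

We use three published results. The last two are needed only for (E).

- **(F1)** [Col75] For a fixed number of variables, a first-order sentence about integer polynomial inequalities over ℝ can be decided in time polynomial in its bit length and its degrees.
- **(F2)** [Wil96; vdD98, Ch. 3] Consider a family of functions on intervals, defined with real parameters by one first-order formula over (ℝ, +, ·, <, exp). There is a constant s such that each member is monotone on the intervals left after removing at most s points. This combines the o-minimality of that structure with the monotonicity and uniform finiteness theorems.
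- **(F3)** [BW93] Fix k. If a_1, …, a_k are positive integers and c_1, …, c_k are integers, all of O(b) bits, then Σ c_i ln a_i is zero or has absolute value at least 2^{−O(b^{k+1})}.

### 3.1 Splits as points

Fix a feature, with distinct values θ_1 < … < θ_m in the current set. For each i < m, store the vector (Σw, Σz), summed over the examples with value θ_i. The points of this sequence are exactly the pairs (t,y) of the left sides of the splits on this feature.

Inserting or deleting an example causes O(1) updates to the sequence. An ordinary augmented search tree converts feature values to positions.

Let (N,Y) be the total weight and response. Every point has 1 ≤ t ≤ N−1. We define a function g(t,y), a centre line ℓ(t), and a cap u(t).

For **(Q)**, put

ℓ(t) = Y(t+κ)/(N+2κ), u(t) = +∞,

g(t,y) = (y − ℓ(t))²·(N+2κ) / ((t+κ)(N−t+κ)).

Expanding shows that the score equals g(t,y) + Y²/(N+2κ) − Y²/(N+κ).

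For **(E)**, all scores are zero if Y ∈ {0,N}, so assume 0 < Y < N. Put

ℓ(t) = Yt/N, u(t) = min(t,Y),

g(t,y) = φ(t,y) + φ(N−t, Y−y) − φ(N,Y).

In both cases, maximizing the score means maximizing g, and every point satisfies y ≤ u(t).

We also keep a **mirror copy** of the sequence. It replaces z by −z for (Q), and by w − z for (E). This preserves g at every point and reverses the sign of y − ℓ(t). So every split has y ≥ ℓ(t) in at least one copy.

There is a power of two R = 2^{O(b)} such that 0 ≤ g ≤ R at all points and, for ℓ(t) ≤ y′ ≤ y ≤ u(t),

**(3)** g(t,y) − g(t,y′) ≥ (y − y′)²/R,

**(4)** g(t,y) − g(t,y′) ≤ R·√(y − y′), provided y ≤ nW.

For (3), note that g and ∂g/∂y vanish at y = ℓ(t). The second derivative in y is 2/(t+κ) + 2/(N−t+κ) for (Q), and it is at least 1/y ≥ 1/N for (E).

For (4), the derivative for (Q) is at most 2^{O(b)} on the stated range. For (E), apply Cauchy–Schwarz with ∫₀^N χ′(a)² da = 2^{O(b)}.

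Finally, two splits of the same set have equal scores or scores that differ by at least

γ = 2^{−b^{O(1)}}.

For (Q), this holds because scores are rationals of O(b) bits. For (E), their difference is a signed sum of twelve terms a log a with integers a ≤ N, so (F3) applies. Consequently scores can be compared exactly in time b^{O(1)}. The same argument applies to comparisons with O(b)-bit rationals.

### 3.2 Level curves

For 0 < λ ≤ R and real t ∈ [1, N−1], define

ψ_λ(t) = max{ y ∈ [ℓ(t), u(t)] : g(t,y) ≤ λ }.

**Lemma 7.** For either criterion, the translates of the functions ψ_λ, over all N, Y and λ, form a tame family. If λ is a rational of b^{O(1)} bits, the primitives of Section 2 take time (b+k)^{O(1)}.

*Proof. Tameness.* For (Q), each function is an affine function plus √P. Here P is a quadratic that is positive on the domain and has discriminant D > 0. Its second derivative is −D/(4P^{3/2}).

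The second derivatives of two such functions agree exactly where D_1^{2/3}P_2 = D_2^{2/3}P_1. This equation holds identically or has at most two solutions. So the difference of the functions is affine or has at most three critical points, and s = 3 works.

For (E), the difference of two translates is defined by one first-order formula with exponentiation. Its parameters are the two triples (N,Y,λ) and the two translation vectors. Apply (F2).

*Primitives.* For (Q), the statements "ψ(t) > a" and "osc_I(ψ − ψ′) > a" are first-order sentences with O(1) variables. Use (F1) and bisection on a.

For (E), first replace χ on [0,N] by a piecewise polynomial with rational coefficients and error at most ζ, where ζ < 1 is a power of two. Use zero on [0, ζ²/4]. On each subsequent dyadic interval [a,2a], use a rounded Taylor polynomial about 3a/2. That series converges geometrically with ratio 1/3. So the number of pieces, their degrees and their bit lengths are polynomial in b + log(1/ζ).

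The function g is a signed sum of nine values of χ, so we obtain a function g̃ with |g̃ − g| ≤ 9ζ. Put

ψ̃(t) = sup{ y ∈ [ℓ(t), u(t)] : g̃(t,y) ≤ λ + 9ζ }.

By (3), ψ_λ ≤ ψ̃ ≤ ψ_λ + √(18Rζ). Thus ζ = 2^{−O(b+k)} gives the required accuracy. The graph of ψ̃ has a first-order description with O(1) variables and polynomial length and degrees. Use (F1) and bisection as before. ∎

### 3.3 Exact optimization

**Lemma 8.** The leftmost optimal split on a feature can be found with b^{O(1)} queries of precision p = b^{O(1)} and b^{O(1)} additional time.

*Proof.* Put η = γ/8. Choose p = b^{O(1)} large enough for the size assumptions of Section 2 and for 2^{−p} < (η/R)². Fix a nonempty range of positions, and let OPT be the maximum of g on it.

Given λ, query both copies with their respective functions ψ_λ. Let q′ be the answer with the larger score. We claim that

**(5)** OPT ≥ λ + η implies g(q′) > λ.

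Take an optimal point (t,y), in a copy where y ≥ ℓ(t). Then ψ_λ(t) < y ≤ u(t), so g(t, ψ_λ(t)) = λ. By (4), y − ψ_λ(t) ≥ (η/R)² > 2^{−p}. The point returned by this copy therefore lies strictly above ψ_λ, and so it has g > λ. This proves (5).

Now maintain numbers lo and hi and a point q such that

g(q) ≥ lo − 2η and OPT ≤ hi + η.

Start with lo = 0, hi = R and any q in the range. At each step put λ = (lo + hi)/2, find q′, and estimate g(q′) to within η.

- If the estimate is at least λ − η, set lo = λ and q = q′.
- Otherwise g(q′) < λ, so OPT < λ + η by (5). Set hi = λ.

After b^{O(1)} steps we have hi − lo ≤ η. Then g(q) ≥ OPT − 4η > OPT − γ, so q is exactly optimal.

Finally, use binary search to find the shortest prefix whose optimum equals the optimum of the whole sequence. Its last point is the leftmost optimal split. ∎

**Proof of Theorem 1.** Use Theorem 5 with L = n for both copies of every feature. Lemma 7 supplies its hypotheses. After each update, apply Lemma 8 to every feature and compare the winners exactly. Since log p = O(log b), the amortized time is d·K(n). ∎

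## 4. Building the greedy tree

The **spine** of a set X of m ≥ 1 examples consists of the vertices of its greedy tree that receive more than m/2 examples. These vertices form a path starting at the root. Every subtree hanging off the spine receives at most m/2 examples.

Decomposing those subtrees recursively partitions the tree into spines, and each example enters at most 1 + log n of them. It therefore suffices to compute one spine, together with the sets hanging off it, in time dm·K(h). We use the familiar device of paying only for the smaller side of each split.

Suppose first that we know a bound L ≥ 2 on the number of vertices of the spine. For each feature, cut its sorted distinct values into at most ⌈m/L⌉ consecutive *chunks* of at most L values. Store the vectors of each chunk in a separate instance of Theorem 5, and do the same for the mirror copy. We will only delete examples, so no chunk grows.

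To answer a query of Lemma 8, send it to every chunk that meets its range, translated by the sum of the preceding chunks. Then select the best answer. One extra bit of precision covers this selection.

For each feature, also keep an augmented search tree of the examples. It gives the sums needed by the stopping test. It also lists either side of a split in time proportional to the size of that side, plus O(log n).

Starting at the root, repeat the following.

1. Find the best split by Lemma 8 and apply the stopping test. If the vertex is a leaf, stop.
2. If neither side has more than m/2 examples, output both sides and stop.
3. Otherwise, output the smaller side and delete its examples from all structures. Continue at the child holding the larger side.

Each example is inserted once and deleted at most once, giving O(dm) updates. The loop runs at most min(m,L) times. Hence the number of queries to chunks is at most

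d·min(m,L)·⌈m/L⌉·b^{O(1)} = dm·b^{O(1)}.

By Theorem 5, the total time is dm·K(L).

To remove the assumption on L, try L = 2, 4, 8, …, and restart whenever the spine turns out to be longer than L. The last value is at most 2(h+1). The O(log n) restarts and the O(log n) levels of spines are absorbed by the factor b^{O(1)}. This proves Theorem 2. ∎

The best split is found separately for each feature. So the same bound holds if each vertex considers only a subset of the features, as in a random forest, or if a depth limit is imposed.

## 5. Dynamic trees with worst-case update time

We now reduce dynamic maintenance to static construction, with no further dependence on the height. Catching up in batches of halving size is the idea of [BS24]. Rebuilding vertices of similar size together appears, in amortized form, in [BDS23]. We combine the two ideas by running one background job per spine.

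**Theorem 9.** Let ρ be any rule that either makes a leaf or chooses a threshold split with two nonempty sides. Suppose its tree on any m ≤ n examples, together with the examples at each leaf, can be computed in time c·max(m,1). Then an ε-approximate tree for ρ can be maintained with worst-case update time

O((c + d log²n)·log²n / ε).

*Proof.* We may assume ε ≤ 1/8. Put

c′ = c + d log²n, k = ⌊log n⌋ + 2, η = ε/(4k).

**Representation.** A tree is stored as a collection of spines. Each spine P was computed from some set X_P, of size m_P. The spine of the empty set is a single leaf.

The **drift** of P is the number of updates that have reached its top vertex since X_P was the current set there. We only replace whole subtrees rooted at tops of spines. So the splits above P do not change during its life.

Each spine has a dictionary of examples, implemented as a balanced search tree with operations in time O(d log n).

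Each spine also has a *router*. For a feature j, consider the first vertex of the spine that tests j and would send x off the spine. This vertex is a piecewise constant function of x_j, with breakpoints among the spine's thresholds. We tabulate that function by sorting and sweeping. Taking the earliest vertex over all j routes an example through the spine in time O(d log n).

The operation Build(X) computes the tree of ρ on X, with its spines, routers and dictionaries. It takes time O(c′·max(|X|,1)), and all drifts are zero afterwards.

**Invariant.** We will keep the drift of every spine P at most εm_P/2. This has two consequences.

First, the tree is ε-approximate. For a vertex v of P, let X_v be the part of X_P that reaches v. The decision at v is ρ(X_v), and

Δ(S_v, X_v) ≤ εm_P/2 ≤ ε|X_v|.

Second, every root-to-leaf path meets O(log n) spines. Suppose P′ hangs off P. The current set at P′ has size at most (1+ε)m_P/2 and at least (1−ε/2)m_{P′}. Hence m_{P′} ≤ 0.6·m_P.

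**Batches.** Consider a tree that satisfies the invariant and whose dictionaries hold the current sets. For a sequence U of updates, the operation Batch(U) does the following.

1. Route every update and apply it to the dictionaries on its path. Count the number u_P of updates reaching each spine P.
2. Mark P if u_P > ηm_P.
3. For each topmost marked spine, replace its subtree by running Build on its dictionary.

A marked spine holds at most 2m_P + u_P ≤ 3u_P/η examples. Each update reaches at most one topmost marked spine. So Batch(U) takes time O(c′|U|/η).

Afterwards all dictionaries are current, and the drift of each surviving spine has grown by at most ηm_P. Thus one Build followed by at most k batches leaves every spine P with drift at most εm_P/4.

**Jobs.** Call the maintained tree *public*. Initially it is Build(∅). When a spine P becomes public, its dictionary holds the current set Z at its top, and its drift is at most εm_P/4. From then on this dictionary is not modified.

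Let n_P be the largest power of two not exceeding max(1, εm_P/4). Divide the next n_P updates reaching P into consecutive batches of sizes

n_P/2, n_P/4, …, 1, 1.

If n_P = 1, there is a single batch of size 1. There are at most k batches. The *job* of P constructs a private replacement for the subtree at P, on this schedule.

- While the first batch arrives, run Build(Z).
- While each later batch arrives, run Batch on the preceding batch.
- When the last batch has arrived, run Batch on it immediately.

We have max(|Z|,1) = O(n_P/ε). Each batch is at least half as large as the preceding one, and the last has size 1. So O(c′/η) steps per arriving update suffice to meet the schedule.

**Processing an update.** Route the update down the public tree. At each spine, pass it to that spine's job and advance the job by O(c′/η) steps. A job is initialized only when its first update arrives.

If a job finishes, install its private tree by changing one pointer, and stop descending. The new subtree already accounts for this update. Its spines become public, and the jobs of the replaced spines are abandoned.

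A newly public spine P has a current dictionary and drift at most εm_P/4, as assumed above. It survives at most n_P − 1 ≤ εm_P/4 further updates. Hence the invariant holds after every update.

An update advances O(log n) jobs, so it takes time O(c′ log n/η) = O(c′ log²n/ε). ∎

Each leaf, public or private, can also keep its current size and label sum, or its class counts in a search tree. Within the same time bound, we can therefore report exact mean or majority labels.

**Proof of Theorem 3.** Part (a) is Theorem 9 with c = d·K(h), from Theorem 2.

For (b) and (c) we use the smoothness of gains [BS24, Theorem 8]. For every split σ and all sets X and X′,

**(6)** |G(X,σ) − G(X′,σ)| ≤ C·Δ(X,X′)/max(|X|,|X′|).

Here C = O(1) for Gini gain and for variance gain with labels in [−1,1], and C = O(log n) for information gain. A split with an empty side has gain zero.

Let ρ be the greedy rule that splits exactly when the best gain is at least ε/2. Deleting one side of a split makes its gain zero. By (6), each side of a chosen split thus contains at least an ε/(2C) fraction of the examples. So the trees of ρ have height h = O(C log n/ε).

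Maintain an ε/(3C)-approximate tree for ρ, with exact leaf labels. At every vertex v, gains on S_v and X_v differ by at most ε/3. This gives the three conditions on gains:

- If the best gain on S_v is zero, then the best gain on X_v is below ε/2, and v is a leaf.
- If the best gain on S_v is at least ε, then the best gain on X_v exceeds ε/2, and v is internal.
- A split that is optimal on X_v is within 2ε/3 of optimal on S_v.

Hence the tree is ε-feasible.

Since log h ≤ log(1/ε) + O(log b), part (a) gives (b). For (c), the standard construction has c = O(dh log n) for any number of classes [BS24, Theorem 10]. Theorem 9 then gives O(d log⁴n/ε²). ∎

## 6. The number of changes

**Proof of Proposition 4.** Write the two labels as ±1. Consider a set of N examples with label sum Y, and a split with t examples and label sum y on one side. Its Gini gain is

D²/(2t(N−t)), where D = y − Yt/N.

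Choose an even M with 1/(100ε) ≤ M ≤ 1/(50ε). The data consist of four groups.

- For i = 0, 1, the group A_i has one example for each value x_4 ∈ {1, …, M}, with label (−1)^{x_4+i}.
- For i = 0, 1, the group P_i has k ∈ {M−1, M+1} examples, all with label +1. It has one example for each x_4 ∈ {2, …, M}, and zero or two with x_4 = 1.

The features x_1, x_2, x_3 are the indicators of A_0, P_0 and P_1. Four updates switch between the two values of k.

On any union of whole groups, a split on x_4 has D = O(1), and hence gain O(1/M).

At the root, isolating A_0 or either P_i gives |D| = kM/(k+M). The product t(N−t) equals M² + 2kM for A_0, and k² + 2kM for P_i. Both gains are 1/24 + O(1/M). Isolating the smaller group is better, by (1+o(1))/(36M). For small ε, this difference exceeds ε.

*Case k = M−1.* The root must isolate some P_i, which becomes a leaf. In the remaining set, isolating the other P_i has gain 1/9 + o(1), while isolating A_0 has gain 1/36 + o(1). So the other P_i is isolated next and becomes a leaf. Every split of A_0 ∪ A_1 has gain zero, so that set is a leaf too. The tree has five vertices.

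*Case k = M+1.* The root must isolate A_0. Every vertex below that child holds an interval of the alternating sequence. If the interval has at least two examples, splitting off the first has |D| ≥ 2/3. Its gain is then at least 2/(9M) > ε, so the vertex must be internal. The tree has at least M leaves.

Alternating between the two cases changes the number of vertices by Ω(M) = Ω(1/ε) every four updates. ∎

## 7. Limitations

The constants in K are large, and no claim is made about practical running time. It remains open whether K can be made polylogarithmic.

Theorems 1 and 2 use the fact that prefix sums lie in the plane. They do not cover three or more classes.

Proposition 4 counts changes to the tree. It is not a time lower bound for arbitrary representations. Together with the Ω(d) bound of [BDS23], it leaves open whether the product d/ε is necessary.
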